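# Integer flows and lattice points of totally unimodular polytopes, counted within a factor $6^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a totally unimodular matrix with $m$ rows. We show that the number of nonnegative integer solutions of $Mx=b$ equals the capacity divided by the square root of an explicit determinant, up to a factor between $4^{-m}$ and $1.45^m$. The error is independent of $b$ and of the number of variables, whereas the error in the earlier capacity bounds grows with $b$. As consequences we obtain a deterministic $6^m$-approximation algorithm, Barvinok's conjectured Brunn–Minkowski inequality up to a factor $6^m$, and the second-order asymptotics of the number of Tesler matrices. We also prove an entropy bound for flows that is at least as strong as the Leake–Mohammadi Yekta bound on every instance.

## 1. Introduction

Throughout, $M$ is a totally unimodular (TU) $m\times n$ matrix with columns $M_j$. For $b\in\mathbb Z^m$ put
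$$\mathcal P_b=\{x\in\mathbb R^n_{\ge0}:Mx=b\},\qquad Z(b)=|\mathcal P_b\cap\mathbb Z^n|.$$
We assume that $\mathcal P_b$ is nonempty and bounded. The main example is the incidence matrix, with one row deleted, of a directed acyclic graph $G$ on $m+1$ vertices. Then $Z(b)$ is the number $K_G(N)$ of integer flows with a given net-flow vector $N$. This covers contingency tables and the type A Kostant partition function.

Let $g(t)=(1+t)\log(1+t)-t\log t$ be the entropy of the geometric law of mean $t$ on $\mathbb Z_{\ge 0}$. For a vector $a$ write $g(a)=\sum_jg(a_j)$. The *capacity* is
$$\operatorname{Cap}=\inf_{z>0,\ z^{M_j}<1}\ z^{-b}\prod_j\frac1{1-z^{M_j}}=\max_{a\in\mathcal P_b}e^{g(a)}.$$
The second equality is standard convex duality [LM, LMY1, LMY2]. We write $a^*$ for the unique maximizer. One always has $Z(b)\le\operatorname{Cap}$.

### Previous results

Building on Barvinok [B2], Brändén–Leake–Pak [BLP] and Leake–Morales [LM], Leake and Mohammadi Yekta proved the following [LMY1, Theorem 1.1]. Label the vertices $1,\dots,m+1$ so that edges go from larger to smaller labels. Let $C_i$ be the component of $i$ in the undirected graph induced on $\{i,\dots,m+1\}$, and write $N(S)=\sum_{v\in S}N_v$. Then
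$$K_G(N)\ge \operatorname{Cap}\cdot\prod_{i=2}^{m+1}e^{-g(r_i)},\tag{1}$$
where $r_i=\min(|N(C_i)|,|N_i|)$ if $i$ is a sink, and $r_i=|N(C_i)|$ otherwise.

The same authors later treated all TU matrices [LMY2, Theorem 1.1]:
$$Z(b)\ge \operatorname{Cap}\cdot e^{-m}(1+\|b\|_1)^{-m}.\tag{2}$$
Their main tool is that $Z$ is log-concave along lines. They left open whether $Z$ is log-concave under arbitrary convex combinations, a question first asked by Barvinok [B1] for contingency tables. Bounds (1) and (2) are the best general lower bounds we know of. In both, the gap to the upper bound is unbounded for fixed $m$.

Barvinok and Hartigan [BH] introduced a determinantal correction to the capacity and proved it accurate under regularity hypotheses. Barvinok and Rudelson [BR] showed that the analogous formula for *volume* is always correct within a factor $C^m$. Chen and Liu [CL] gave a randomized approximation scheme for integer flows, in time polynomial in the numerical values of the edge capacities. That result gives no formula or deterministic estimate, and it does not cover general TU matrices.

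### New results

For $a\in\mathcal P_b$ define
$$\Sigma(a)=\sum_j a_j(1+a_j)M_jM_j^{\mathsf T},\qquad \Phi(a)=\frac{e^{g(a)}}{\sqrt{\det(\Sigma(a)+I/12)}}.$$
For flows, $\Sigma(a)$ is the reduced Laplacian of $G$ with edge weights $a_e(1+a_e)$.

**Theorem 1.** For every $a\in\mathcal P_b$,
$$4^{-m}\,\Phi(a)\ \le\ Z(b)\ \le\ (25/12)^{m/2}\,\Phi(a^*).$$

At $a=a^*$ the two sides differ by the factor $(10/\sqrt3)^m<5.78^m$. The constant $4$ cannot be lowered below $\sqrt{12}\approx3.46$, as $M=I$, $b=0$ shows.

A similar estimate holds for all log-concave laws. These include the Bernoulli and truncated geometric laws that arise for binary tables and capacitated flows. A nonnegative sequence is *log-concave* if its support is an interval of integers and $p(t)^2\ge p(t-1)p(t+1)$ for all $t$.

**Theorem 2.** Let $X$ have independent, integer-valued, log-concave coordinates. Suppose that $b=\mathbb E\,MX$ lies in $\mathbb Z^m$, and put $\Delta=\det(\operatorname{Cov}(MX)+I/12)$. Then
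$$\frac{5^{-m}}{\sqrt\Delta}\ \le\ \mathbb P(MX=b)\ \le\ \max_y\mathbb P(MX=y)\ \le\ \frac{(25/12)^{m/2}}{\sqrt\Delta}.$$

On instances where (1) is nearly exact, Theorem 1 can be weaker than (1), by at most $5.78^m$. The next bound is never weaker. Here $H$ denotes Shannon entropy.

**Theorem 3.** (a) In the setting of Theorem 2, $\mathbb P(MX=b)\ge\prod_{i=1}^m e^{-H((MX)_i)}$.

(b) For flows, let the $X_e$ be independent geometric variables with means $a^*_e$, and let $X(S)$ be the net flow of $X$ into a vertex set $S$. Let $\mathcal L$ be a laminar family of vertex sets whose indicator vectors, together with the all-ones vector, span $\mathbb R^{m+1}$. Then
$$K_G(N)\ge\operatorname{Cap}\cdot\prod_{S\in\mathcal L}e^{-H(X(S))}.$$
For the family of sets used in (1), this bound is at least as large as (1). It is strictly larger if one of the corresponding cuts contains two edges with $a_e^*>0$.

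Theorem 1 has the following consequences.

**Corollary 4.** $Z(b)$ can be approximated within a factor $6^m$, deterministically, in time polynomial in $m$, $n$ and $\log(1+\|b\|_1)$.

**Corollary 5.** If $b=\sum_i\mu_ib_i$ is a convex combination with $b,b_i\in\mathbb Z^m$, then
$$Z(b)\ge 6^{-m}\prod_iZ(b_i)^{\mu_i}.$$

Barvinok's approximate inequality [B1] has a factor that depends on the margins. Whether the factor can be removed entirely remains open.

**Corollary 6.** The number $T_n$ of $n\times n$ Tesler matrices satisfies
$$\log T_n=\frac{4\pi}{3\sqrt6}\,n^{3/2}-\frac34\,n\log n+O(n).$$

The leading-order asymptotics of $\log T_n$ are due to Balashov, Bulavenko and Molybog [BBM]. Bound (1) gives only $-\frac54$ in place of $-\frac34$.

**Method.** For the lower bound we compare sums of $k$ and of $2k$ independent copies of $X$. Given the sum of all $2k$ copies, the sum of the first $k$ has independent *symmetric* coordinates. For such vectors we prove a lattice version of Vaaler's cube-slicing theorem. The loss at level $k=1,2,4,\dots$ has weight $1/(2k)$, and the losses add up to a single determinant. The repeated doubling is in the spirit of Csikvári's use of 2-lifts [C].

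We use standard facts about TU matrices [S]. Total unimodularity is preserved by taking submatrices, repeating columns, appending columns $\pm e_i$, and pivoting. For integral $l,u,y$, the polytope $\{l\le x\le u: Mx=y\}$ is integral (Hoffman–Kruskal). We also use that products and convolutions of log-concave sequences are log-concave.

## 2. Two facts in one dimension

The first is a standard crossing argument; see [W].

**Lemma 7.** Let $f,h$ be laws on $\mathbb Z$ with finite variances and equal means. Suppose $f\ge h$ on an interval $J$ and $f\le h$ off $J$. Then $\operatorname{Var}f\le\operatorname{Var}h$. Such an interval exists whenever $f$ equals $h$ times a log-concave sequence.

*Proof.* If $J=[u,v]$, then $\sum_t(f-h)(t)\,(t-u)(t-v)\le0$, which is the claim. If $J$ is empty or unbounded, then $f-h$ changes sign at most once, and equality of masses and means forces $f=h$. The last statement holds because superlevel sets of a log-concave sequence are intervals. ∎

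The next inequalities are known [A, BMM]. We include a short proof.

**Lemma 8.** A log-concave law $p$ with maximum $\mu$ has variance at most $\mu^{-2}$. If $p$ is symmetric about $0$, its variance is at most $\mu^{-2}/2$.

*Proof.* Translate so that $p(0)=\mu$. For $u,v\ge0$ with $1+u+v=1/\mu$, let $h$ be the law of the difference of independent geometric variables with means $u$ and $v$. Then $h(0)=\mu$, and $h$ is a geometric progression on each side of $0$. Hence $\{p\ge h\}$ is an interval containing $0$.

If $v=0$, this interval contains all negative integers, so the mean of $p$ is at most that of $h$. If $u=0$, the reverse holds. We can therefore choose $u,v$ so that the means agree. Lemma 7 then gives
$$\operatorname{Var}p\le u(1+u)+v(1+v)\le\mu^{-2}.$$
In the symmetric case $u=v$, and $2u(1+u)\le\mu^{-2}/2$. ∎

## 3. Central fibres

Lemma 9 and its proof are due to Leake and Mohammadi Yekta [LMY2], generalizing an argument of Csikvári and Imolay [CI].

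**Lemma 9.** Let $Q\subset\mathbb Z^n$ be a product of finite integer intervals, with centre $c$, and suppose $Mc\in\mathbb Z^m$. Then $N_Q(y)=|\{x\in Q:Mx=y\}|$ is maximal at $y=Mc$.

*Proof.* Induct on $|Q|$. Counting ordered pairs of distinct points of a fibre by their difference gives
$$N_Q(y)\,(N_Q(y)-1)=\sum_{z\in\mathbb Z^n\setminus\{0\},\ Mz=0}N_{Q\cap(Q-z)}(y).$$
Each nonempty $Q\cap(Q-z)$ is a smaller box with centre $c-z/2$, and $M(c-z/2)=Mc$. So the right side is maximal at $y=Mc$. Since $N_Q(Mc)\ge1$ by Hoffman–Kruskal, the claim follows. ∎

Vaaler's theorem [V] states that every section of $[-\frac12,\frac12]^d$ by a linear subspace has volume at least $1$ in that subspace. Here is its lattice version.

**Lemma 10.** Let $Y$ have independent, finitely supported, log-concave integer coordinates, with $Y_j$ symmetric about $c_j$. Suppose $Mc\in\mathbb Z^m$. Then
$$\mathbb P(MY=Mc)=\max_y\mathbb P(MY=y)\ \ge\ \det\big(I+16\operatorname{Cov}(MY)\big)^{-1/2}.$$

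*Proof.* The law of $Y$ is a mixture of uniform laws on boxes with centre $c$, so the equality follows from Lemma 9. The covariance of this mixture is the average of the covariances, and $\det^{-1/2}$ is convex on positive definite matrices. It therefore suffices to prove the inequality when $Y$ is uniform on one box. Let $L_j$ be the number of values of $Y_j$, and let $\rho=\max_y\mathbb P(MY=y)$.

Let $U$ be uniform on $[-\frac12,\frac12]^m$. Let $\eta_j$ be uniform on $[-\frac12,\frac12]$ if $L_j\ge2$, and let $\eta_j=0$ otherwise. Take all these variables independent. The density of $M(Y-c)+U$ is at most $\rho$, hence so is the density of
$$W=M(Y-c+\eta)+U.$$

For $L_j\ge2$, the variable $Y_j-c_j+\eta_j$ is uniform on $[-L_j/2,L_j/2]$. Thus $W=A\xi$, where $\xi$ is uniform on a centred unit cube and $A=[\,I\mid (L_jM_j)_{L_j\ge2}\,]$. The density of $W$ is log-concave and positive near $0$, so it is continuous there. Its value at $0$ is $\det(AA^{\mathsf T})^{-1/2}$ times the volume of the section of the cube by $\ker A$. By Vaaler's theorem,
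$$\rho\ge\det\Big(I+\sum_{L_j\ge2}L_j^2M_jM_j^{\mathsf T}\Big)^{-1/2}.$$
Finally, $L_j^2\le\frac43(L_j^2-1)=16\operatorname{Var}Y_j$ when $L_j\ge2$. ∎

We also need the weighted form of the log-concavity on lines proved in [LMY2].

**Lemma 11.** Let $w(x)=\prod_jw_j(x_j)$ with each $w_j$ log-concave.

(a) Suppose the $w_j$ have finite support, and put $Z_w(y)=\sum_{Mx=y}w(x)$. Then $t\mapsto Z_w(y+tv)$ is log-concave on $\mathbb Z$ for all $y,v\in\mathbb Z^m$.

(b) If a finitely supported law is proportional to $w(x)\mathbf 1[Mx=y]$, then its $j$-th marginal equals $w_j$ times a log-concave sequence.

*Proof.* (a) The support is an interval by Hoffman–Kruskal. Fix $s\in\mathbb Z^n$ with $Ms=2y$. The function $x\mapsto w(x)w(s-x)$ is a product of log-concave sequences symmetric about $s_j/2$. By the equality in Lemma 10,
$$\sum_{Mx=y+v}w(x)w(s-x)\le\sum_{Mx=y}w(x)w(s-x).$$
Summing over $s$ gives $Z_w(y+v)Z_w(y-v)\le Z_w(y)^2$.

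(b) Truncate the weights to a large finite interval, which does not change the law. The marginal is then proportional to $w_j(t)Z'(y-tM_j)$, where $Z'$ is the weighted count with column $j$ deleted. Apply (a). ∎

## 4. The lower bound

Write $D(\nu\|p)=\sum_x\nu(x)\log(\nu(x)/p(x))$.

**Proposition 12.** Let $X$ have independent log-concave coordinates in $\mathbb Z_{\ge0}$. Let $p=\prod_j p_j$ be its law and $a$ its mean, and put $\Sigma=\operatorname{Cov}(MX)$. Suppose that $b=Ma\in\mathbb Z^m$ and that
$$\mathcal R=\{x\in\operatorname{conv}(\operatorname{supp}p):Mx=b\}$$
is bounded. Then there is a law $\nu$ on $\mathcal R\cap\mathbb Z^n$ with mean $a$ such that
$$D(\nu\|p)\le m\log C+\tfrac12\log\det(\Sigma+I/12),$$
where $C=5$. If every $X_j$ is geometric (mean $0$ allowed), one can take $C=4$.

*Proof.* Let $\sigma_j^2=\operatorname{Var}X_j$. Let $P_k=\prod_jp_j^{*k}$ be the law of a sum of $k$ independent copies of $X$. Define
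$$D_k=\min\{D(\nu\|P_k):\ \nu\text{ is a law on }k\mathcal R\cap\mathbb Z^n\text{ with mean }ka\}.$$
We must bound $D_1$.

The polytope $k\mathcal R$ is integral. Each $a_j$ lies in the relative interior of $\operatorname{conv}(\operatorname{supp}p_j)$, so $ka$ lies in the relative interior of $k\mathcal R$. Hence the minimum exists and the minimizer has full support. By Lagrange multipliers, the minimizer has the form
$$\nu(s)\propto P_k(s)\,e^{\langle\theta,s\rangle}\,\mathbf 1[Ms=kb]\qquad\text{for some }\theta\in\mathbb R^n.\tag{3}$$

**Step 1: $D_k/k\to0$.** By Hoffman–Kruskal, $ka$ is the mean of a law $\nu'$ on integer points $s$ with $Ms=kb$ and $\lfloor ka_j\rfloor\le s_j\le\lceil ka_j\rceil$. Let $\ell_j$ be the piecewise linear interpolation of $\log p_j^{*k}$. It is concave, and it is affine on $[\lfloor ka_j\rfloor,\lceil ka_j\rceil]$. Therefore
$$0\le D_k\le-\mathbb E_{\nu'}\log P_k=-\sum_j\ell_j(ka_j)\le\sum_jH(p_j^{*k})\le\sum_jg(ka_j)=O(\log k).$$
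The last two inequalities are Jensen's inequality and the fact that the geometric law maximizes entropy on $\mathbb Z_{\ge0}$ for a given mean.

**Step 2: halving.** Let $\nu$ attain $D_{2k}$, and let $S$ have law $\nu$. For $s$ in its support, let $Y^s$ have law
$$y\mapsto P_k(y)P_k(s-y)/P_{2k}(s).$$
The coordinates of $Y^s$ are independent, finitely supported, log-concave and symmetric about $s_j/2$. Write $V_j(s_j)$ for their variances. Since $M(s/2)=kb$ is integral, Lemma 10 gives
$$q(s):=\mathbb P(MY^s=kb)\ge\det\Big(I+16\sum_jV_j(s_j)M_jM_j^{\mathsf T}\Big)^{-1/2}.$$

On pairs $y,y'\in k\mathcal R\cap\mathbb Z^n$ define the probability law
$$\omega(y,y')=\nu(s)\,\frac{P_k(y)P_k(y')}{P_{2k}(s)\,q(s)},\qquad s=y+y'.$$
It is symmetric in $y$ and $y'$, and $y+y'$ has law $\nu$. So both marginals have mean $ka$. Relative entropy with respect to a product law is superadditive, which gives
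$$2D_k\le D(\omega\|P_k\otimes P_k)=D_{2k}-\mathbb E\log q(S).$$
By concavity of $\log\det$,
$$2D_k\le D_{2k}+\tfrac12\log\det\Big(I+16\sum_j\mathbb E V_j(S_j)\,M_jM_j^{\mathsf T}\Big).\tag{4}$$

**Step 3: the variances.** We claim that
$$\mathbb EV_j(S_j)\le c_k\sigma_j^2,\qquad c_k=\begin{cases}k/2&\text{in the geometric case,}\\ k^2/(2k-1)&\text{in general.}\end{cases}\tag{5}$$

In the geometric case, $Y^s_j$ is beta-binomial with parameters $(s_j;k,k)$, so
$$V_j(t)=\frac{t(t+2k)}{4(2k+1)}.$$
By (3) and Lemma 11(b), the law of $S_j$ equals $p_j^{*2k}$ times a log-concave sequence. Both laws have mean $2ka_j$, so Lemma 7 gives $\operatorname{Var}S_j\le2k\sigma_j^2$. Since $\sigma_j^2=a_j(1+a_j)$,
$$\mathbb EV_j(S_j)\le\frac{2k\sigma_j^2+4k^2a_j^2+4k^2a_j}{4(2k+1)}=\frac k2\,\sigma_j^2.$$

In general, take $\theta$ from (3) at level $2k$. Let $\xi^1,\dots,\xi^{2k}\in\mathbb Z_{\ge0}^n$ have joint law proportional to
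$$\mathbf 1\Big[M\sum_i\xi^i=2kb\Big]\prod_ip(\xi^i)e^{\langle\theta,\xi^i\rangle}.$$
This law is exchangeable and finitely supported. The sum $S=\sum_i\xi^i$ has law $\nu$. Given $S=s$, the sum of the first $k$ vectors has the law of $Y^s$.

Apply Lemma 11(b) to the TU matrix $[M|\cdots|M]$. It shows that the law of $\xi^1_j$ equals $p_j$ times a log-concave sequence. The mean of $\xi^1_j$ is $a_j$, so $\tau:=\operatorname{Var}\xi_j^1\le\sigma_j^2$ by Lemma 7. Put $\kappa=\operatorname{Cov}(\xi^1_j,\xi^2_j)$. From $\operatorname{Var}S_j\ge0$ we get $\kappa\ge-\tau/(2k-1)$. Hence
$$\mathbb EV_j(S_j)=\tfrac14\operatorname{Var}\Big(\sum_{i\le k}\xi^i_j-\sum_{i>k}\xi^i_j\Big)=\frac k2(\tau-\kappa)\le\frac{k^2}{2k-1}\,\sigma_j^2.$$
This proves (5).

**Step 4: summation.** All sums over $k$ now run over $k=1,2,4,\dots$, so that $\sum_k\frac1{2k}=1$. Divide (4) by $2k$, insert (5), and telescope using Step 1:
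$$2D_1\le\sum_k\frac1{2k}\log\det(I+16c_k\Sigma).$$
For each eigenvalue $\lambda$ of $\Sigma$, Jensen's inequality gives
$$\sum_k\frac1{2k}\log(1+16c_k\lambda)\le\sum_k\frac{\log(16c_k)}{2k}+\log\Big(\lambda+\sum_k\frac1{32kc_k}\Big).$$
Since $c_k\ge k/2$, the sum inside the last logarithm is at most $\sum_k\frac1{16k^2}=\frac1{12}$.

In the geometric case, the first sum on the right is $\sum_k\frac{\log(8k)}{2k}=\log16$. In general it exceeds $\log 16$ by
$$\sum_k\frac1{2k}\log\frac{2k}{2k-1}\le\frac{\log2}2+\frac{\log(4/3)}4+\frac87\sum_{k\ge4}\frac1{4k^2}<0.443<\log\frac{25}{16}.$$
In both cases it is at most $\log C^2$. Summing over the $m$ eigenvalues completes the proof. ∎

## 5. The upper bound

We follow the scheme that Barvinok and Rudelson [BR] used for volumes: either contract a dominant column or estimate a Fourier integral. Hölder's inequality over bases replaces their use of the Brascamp–Lieb inequality.

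**Proposition 13.** Let $X$ have independent log-concave integer coordinates. Put $\Sigma=\operatorname{Cov}(MX)$ and $\rho=\max_y\mathbb P(MX=y)$. Then
$$\rho^2\det\Sigma\le2^m\qquad\text{and}\qquad\rho^2\det(\Sigma+I/12)\le(25/12)^m.$$

*Proof.* We prove the first inequality by induction on $m$. The case $m=0$ is trivial, and we may assume $\det\Sigma>0$. Let $\sigma_j^2=\operatorname{Var}X_j$. By Cauchy–Binet and total unimodularity,
$$\det\Sigma=\sum_B\prod_{j\in B}\sigma_j^2,$$
where $B$ runs over the column bases of $M$. Choose $B$ at random with probability $\omega_B=\prod_{j\in B}\sigma_j^2/\det\Sigma$. Put $\lambda_j=\mathbb P(j\in B)$, so that $\sum_j\lambda_j=m$.

*Case 1: some $\lambda_j>1/2$.* Pivot so that $M_j$ becomes the first unit vector. This changes neither $\rho$ nor $\det\Sigma$. Let $M'$ consist of the other $m-1$ rows, with corresponding quantities $\rho'$ and $\Sigma'$. The bases of $M'$ correspond to the bases of $M$ containing $j$, so $\lambda_j\det\Sigma=\sigma_j^2\det\Sigma'$. Conditioning on all coordinates except $X_j$ and using Lemma 8 gives
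$$\rho\le\rho'\max_t\mathbb P(X_j=t)\le\rho'/\sigma_j.$$
Thus $\rho^2\det\Sigma\le2\rho'^2\det\Sigma'\le2^m$.

*Case 2: all $\lambda_j\le1/2$.* Indices with $\lambda_j=0$ are omitted from the products and sums below. Put
$$\varphi_j(t)=|\mathbb Ee^{2\pi itX_j}|,\qquad J_j(r)=\int_0^1\varphi_j(t)^r\,dt.$$
For an integer $k\ge1$, $J_j(2k)$ is the mass at $0$ of a symmetric log-concave law of variance $2k\sigma_j^2$. By Lemma 8, $J_j(2k)\le(4k\sigma_j^2)^{-1/2}$. For $0\le u\le1$, the geometric–harmonic mean inequality gives
$$k^{1-u}(k+1)^u\ge\frac{k(k+1)}{k+1-u}\ge\frac89(k+u).$$
Interpolating between $2k$ and $2k+2$ by Hölder's inequality, we obtain
$$J_j(r)\le\big(\tfrac{16}9\,r\sigma_j^2\big)^{-1/2}\qquad\text{for all real }r\ge2.$$

For each basis $B$, the map $\theta\mapsto(\langle M_j,\theta\rangle)_{j\in B}$ is an automorphism of the torus $\mathbb R^m/\mathbb Z^m$. Fourier inversion and Hölder's inequality therefore give
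$$\rho\le\int\prod_B\Big(\prod_{j\in B}\varphi_j(\langle M_j,\theta\rangle)^{1/\lambda_j}\Big)^{\omega_B}d\theta\le\prod_jJ_j(1/\lambda_j)^{\lambda_j}\le\prod_j\Big(\frac{9\lambda_j}{16\sigma_j^2}\Big)^{\lambda_j/2}.$$
Subadditivity of entropy gives $H(\omega)\le\sum_j\lambda_j\log(e/\lambda_j)$. Hence
$$\log\det\Sigma=H(\omega)+\sum_j\lambda_j\log\sigma_j^2\le\sum_j\lambda_j\log\frac{e\sigma_j^2}{\lambda_j}.$$
Together these give $\rho^2\det\Sigma\le(9e/16)^m\le2^m$.

For the second inequality, apply the first to each subset $T$ of the rows. Deleting rows cannot decrease $\rho$, so the principal minors satisfy $\rho^2\det\Sigma_T\le2^{|T|}$. Therefore
$$\rho^2\det(\Sigma+I/12)=\sum_T12^{|T|-m}\rho^2\det\Sigma_T\le(2+1/12)^m.\qquad∎$$

## 6. Proofs of the theorems

**Proof of Theorem 1.** Let $X$ have independent geometric coordinates with mean vector $a$, so that $\operatorname{Cov}(MX)=\Sigma(a)$. On its support, the law $p$ of $X$ satisfies
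$$-\log p(x)=g(a)+\sum_{j:\,a_j>0}g'(a_j)(x_j-a_j).\tag{6}$$
Take $\nu$ from Proposition 12. Since $\nu$ has mean $a$, equation (6) gives
$$\log Z(b)\ge H(\nu)=g(a)-D(\nu\|p)\ge\log\big(4^{-m}\Phi(a)\big).$$

Now let $a=a^*$ and $J=\{j:a_j^*>0\}$. Because $g'(0^+)=\infty$, every point of $\mathcal P_b$ is supported in $J$. By Lagrange multipliers, there is $y\in\mathbb R^m$ with $g'(a_j^*)=\langle y,M_j\rangle$ for all $j\in J$. Let $b'\in\mathbb Z^m$ be such that all points of $\mathcal P_{b'}$ are supported in $J$. Then (6) and Proposition 13 give
$$Z(b')=e^{g(a^*)+\langle y,b'-b\rangle}\,\mathbb P(MX=b')\le e^{\langle y,b'-b\rangle}(25/12)^{m/2}\Phi(a^*).\tag{7}$$
Taking $b'=b$ proves the upper bound. ∎

**Reduction to finite supports.** In Theorem 2 and Theorem 3(a) we may assume that each $X_j$ has finite support in $\mathbb Z_{\ge0}$. Indeed, a log-concave law $p_j$ has exponential tails. If its support is infinite, replace it by the law proportional to $p_j(t)e^{\theta_Rt}\mathbf 1[|t|\le R]$, with $\theta_R$ chosen to preserve the mean. The mean is strictly increasing in the tilt, so $\theta_R$ exists for large $R$ and tends to $0$. The new laws are log-concave and converge pointwise, with uniform exponential tails. All the probabilities, covariances and entropies in question therefore converge. Finally, translate by an integer vector.

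**Proof of Theorem 2.** Any law $\nu$ supported on $\{Mx=b\}$ satisfies $D(\nu\|p)\ge-\log\mathbb P(MX=b)$. Apply Propositions 12 and 13. ∎

**Proof of Theorem 3.** (a) We use a version of Gurvits's capacity induction [G], weighted by the marginal laws (compare [BLP, Lemma 5.7]). Put $Y=MX$, and let $h_i$ be the law of $Y_i$. It is log-concave because the entries of $M$ are $0$ or $\pm1$. We choose reals $\theta_1,\dots,\theta_m$ in turn so that the quantities
$$Q_i=\mathbb E\Big[\prod_{l\le i}h_l(Y_l)e^{\theta_l(Y_l-b_l)}\prod_{l>i}\mathbf 1[Y_l=b_l]\Big]$$
satisfy $Q_i\le Q_{i-1}$.

Given $\theta_1,\dots,\theta_{i-1}$, let $f(t)$ be $Q_{i-1}$ with the condition $Y_i=b_i$ replaced by $Y_i=t$. This is a weighted count for the TU matrix $[M\,|-e_1|\cdots|-e_{i-1}]$, with log-concave weights and right-hand side $(0,\dots,0,t,b_{i+1},\dots,b_m)$. By Lemma 11(a), $f$ is log-concave. Also $f(b_i)>0$, since $\mathbb P(Y=b)>0$ by Theorem 2. So there is $\theta_i$ with $f(t)e^{\theta_i(t-b_i)}\le f(b_i)$ for all $t$. With this choice,
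$$Q_i=\sum_th_i(t)f(t)e^{\theta_i(t-b_i)}\le f(b_i)=Q_{i-1}.$$
Since $\mathbb EY=b$, Jensen's inequality now gives
$$\mathbb P(Y=b)=Q_0\ge Q_m\ge\exp\Big(-\sum_iH(Y_i)\Big).$$

(b) For a laminar family $\mathcal L$, the matrix of $x\mapsto(x(S))_{S\in\mathcal L}$ is a network matrix, hence TU (Edmonds–Giles; see [S, §13.4]). By the spanning hypothesis, $X$ has net flow $N$ exactly when $X(S)=N(S)$ for all $S\in\mathcal L$. The bound follows from (a) and the equality in (7).

To compare with (1), choose $S_i\in\{C_i,\{i\}\}$ realizing $r_i$, using $\{i\}$ in place of $C_i$ only when $i$ is a sink. The sets $S_2,\dots,S_{m+1}$ form a laminar family. They satisfy the spanning hypothesis because $\min S_i=i$.

No edge enters $C_i$, and no edge leaves a sink. So, up to sign, $X(S_i)$ is a sum of independent geometric variables with total mean $r_i$. Hence $H(X(S_i))\le g(r_i)$, with equality only if this sum is geometric. If two summands have positive mean, the variance of the sum is less than $r_i(1+r_i)$, so it is not geometric. ∎

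## 7. Proofs of the corollaries

**Proof of Corollary 4.** Put $R=1+\|b\|_1$. The inverse of a nonsingular square submatrix of $M$ has entries $0,\pm1$, so $\mathcal P_b\subset[0,R]^n$. The ellipsoid method finds $a\in\mathcal P_b$ with $g(a)\ge g(a^*)-\varepsilon$, in time polynomial in the input size and $\log(1/\varepsilon)$.

Since $g''(t)=-1/(t(1+t))$, we have $\|a-a^*\|_2^2\le2\varepsilon R(1+R)$. On $[0,R]^n$, each partial derivative of $\log\det(\Sigma(a)+I/12)$ has absolute value at most $12m(1+2R)$. So some $\varepsilon=1/\operatorname{poly}(m,n,R)$ ensures $\Phi(a^*)\le1.01\,\Phi(a)$. Output $4^{-m}\Phi(a)$, rounded down with relative error at most $1\%$. By Theorem 1, the output lies in $[6^{-m}Z(b),Z(b)]$. ∎

**Proof of Corollary 5.** We may assume that all $\mu_i$ and all $Z(b_i)$ are positive. Then $\sum_i\mu_i\mathcal P_{b_i}\subset\mathcal P_b$, so every point of every $\mathcal P_{b_i}$ is supported in $J$. Apply (7) to each $b_i$ and take the weighted geometric mean. The linear terms cancel, leaving
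$$\prod_iZ(b_i)^{\mu_i}\le(25/12)^{m/2}\Phi(a^*)\le(10/\sqrt3)^mZ(b).\qquad∎$$

**Proof of Corollary 6.** $T_n$ counts the integer flows on the complete acyclic graph on $\{0,\dots,n\}$, with edges $i\to j$ for $i<j$, in which each of $0,\dots,n-1$ supplies one unit [LM]. Identify the edge $i\to j$ with the interval $A=\{i+1,\dots,j\}$. The flow conditions then say that the *load* $\sum_{A\ni l}x_A$ equals $l$, for $l=1,\dots,n$.

Put $\gamma=\pi/\sqrt6$, $y_l=\gamma/\sqrt l$ and $f(t)=-\log(1-e^{-t})$. Uniformly for $0<y\le\gamma$,
$$\sum_{d\ge1}f(dy)=\frac{\gamma^2}y+\frac12\log y+O(1),\qquad \frac{\gamma^2}y-1\le\sum_{d\ge1}\frac{dy}{e^{dy}-1}\le\frac{\gamma^2}y.\tag{8}$$
The first estimate is the classical one for the generating function of partitions. The second is an integral comparison. It suffices to show that
$$\log T_n=\sum_{l=1}^n\Big(2\gamma\sqrt l-\frac34\log l\Big)+O(n).\tag{9}$$

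*Upper bound.* Let $y(A)=\sum_{l\in A}y_l$, and take independent geometric variables $X_A$ with ratios $e^{-y(A)}$. Every flow has probability
$$\exp\Big(-\sum_lly_l-\sum_Af(y(A))\Big).$$
As in Shapiro [Sh], condition on the variables $X_A$ with $|A|\ge2$. The loads then determine the singleton variables, so $X$ is a flow with probability at most $\prod_l(1-e^{-y_l})\le\prod_ly_l$. An interval of length $d$ with right endpoint $l$ has $y(A)\ge dy_l$. Therefore
$$\log T_n\le\sum_l\Big(ly_l+\log y_l+\sum_{d\ge1}f(dy_l)\Big).$$
By (8), this is the upper bound in (9).

*Lower bound.* For an interval $A$ of length $d$ with left endpoint $k$, put $a_A=1/(e^{dy_k}-1)$. At most $d$ intervals of length $d$ contain $l$, and each has $y_k\ge y_l$. By (8), the load at $l$ is at most $\gamma^2/y_l^2=l$.

Increase each singleton value by less than $1$ so that all loads become integers, and call the result $a'$. The load at $l$ is still at most $l$. Adding flow on singletons injects the integer flows with these loads into those counted by $T_n$. Theorem 1, applied to the reduced incidence matrix, gives $T_n\ge4^{-n}\Phi(a')$.

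The function $\psi(t)=g(1/(e^t-1))=f(t)+t/(e^t-1)$ is decreasing, and $t\psi(t)=O(e^{-t/2})$. For each $d$, at most $d$ left endpoints $k\le n$ give an interval that extends beyond $n$. Hence, by (8),
$$g(a')\ge g(a)\ge\sum_{k=1}^n\sum_{d\ge1}\psi(dy_k)-\sum_{d\ge1}d\,\psi(dy_n)=\sum_{k=1}^n\Big(2\gamma\sqrt k-\frac14\log k\Big)+O(n).$$

Each vertex meets at most two edges of each length $d$, and $a_A(1+a_A)\le(dy_n)^{-2}$. So the diagonal entries of $\Sigma(a')$ are $O(n)$. Hadamard's inequality gives
$$\tfrac12\log\det(\Sigma(a')+I/12)\le\tfrac12n\log n+O(n).$$
This proves the lower bound in (9). ∎
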